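\documentclass[aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\sch}{Sch\"ucking }

\begin{document}

\title{Exact swiss-cheese cosmologies with variable $G$ and $\Lambda$\\ from a self-consistent renormalization group scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The origin of dark energy is unknown. One proposal attributes it to the infrared running of $G$ and $\Lambda$ inside the vacuoles of a swiss-cheese Universe, and numerical examples resembling $\Lambda$CDM have been found. We show that these examples require all vacuoles to have the same mass and, for the proper distance scaling, an extra length of cluster size. We remove both requirements by identifying the RG scale with the vacuum density of the improved metric itself. With the same IR fixed point trajectory, the model is then solved by one quadrature and admits vacuoles of arbitrary masses. It has $\Lambda$CDM as an exact solution, with a cosmological constant fixed by the trajectory. Order-one amplitudes and a critical exponent of about $0.01$ give the observed value. We classify the regular solutions whenever the running of $G$ is monotonic and prove that each accelerating solution has exactly one transition. For the exponents used in earlier work, we bound $w_{DE}$, $H(z)$ and $\dot G/G$ at all redshifts.
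\end{abstract}
\maketitle

\section{Introduction}

The $\Lambda$CDM model describes most cosmological data with a cosmological constant of about $3\times10^{-122}$ in Planck units \cite{Planck}, but it gives no reason for this number. It is natural to ask whether Dark Energy (DE) can be traced to the scale dependence of the gravitational couplings. In \cite{BR} the late Universe was described by a renormalization group (RG) trajectory attracted to an infrared (IR) fixed point, a hypothesis that grew out of the asymptotic safety program \cite{Reuter}.

In \cite{KZ} the running was moved to the scale of galaxies and clusters. Each object is surrounded by an RG-improved Schwarzschild--de Sitter vacuole, and the expansion follows from the Einstein--Straus matching \cite{ES}. This model was tested in \cite{data1,data2,Mitra}. Anagnostopoulos, Bonanno, Mitra and Zarikas \cite{ABMZ} extended it to a running $G$. For two choices of the cutoff $k$ and a few points of the parameter space, they found numerically a recent passage to acceleration, a Hubble rate close to $\Lambda$CDM and an admissible $\dot G/G$. More recently, swiss-cheese models filled with regular black holes have been fitted to late-time data \cite{UVIR}. There the behavior of DE is set by a fitted regularization parameter of the black holes.

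In this work we keep the trajectory and the matching of \cite{ABMZ}, and we tie $k$ to the effective vacuum density of the improved metric. A cutoff of this kind was introduced by Platania \cite{Platania} for an isolated black hole, with ultraviolet running of $G$ and no cosmological constant; see \cite{KS} for an earlier self-consistent improvement. Our contribution is to solve it with both couplings running and to derive the resulting cosmology. The approximate agreement with $\Lambda$CDM becomes an exact solution, the single cluster mass becomes an arbitrary mass spectrum, and the transition to acceleration is proved for whole ranges of parameters and initial data.

Section II collects the matching equations. Section III recalls the IR scaling, identifies two limitations of the proper distance cutoff and solves the new model. Section IV gives the observable consequences, and Section V contains the conclusions.

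\section{Swiss cheese cosmological model}

The exterior metric is
\begin{equation}
ds^2=-dt^2+a^2(t)\left[\frac{dr^2}{1-\kappa r^2}+r^2d\Omega^2\right].
\end{equation}
A comoving ball $r<r_\Sigma$ is replaced by the vacuole of a mass $M$,
\begin{equation}
ds^2=-F\,dT^2+\frac{dR^2}{F}+R^2d\Omega^2,\qquad F=1-\frac{2m(R)}{R},\qquad m=G_kM+\frac{\Lambda_kR^3}{6},
\label{vac}
\end{equation}
where $k$ depends on $R$. For any $F$, the Darmois--Israel conditions on the boundary $\Sigma$ reduce to \cite{KZ,ABMZ}
\begin{equation}
R_S=a\,r_\Sigma,\qquad \dot R_S^{\,2}=1-\kappa r_\Sigma^2-F(R_S),
\label{match}
\end{equation}
together with $F\dot T=\sqrt{1-\kappa r_\Sigma^2}$, which fixes $T(t)$. Here $R_S$ is the \sch radius. In coordinates regular at the horizons, Eq.~(\ref{match}) holds where $F\le0$ as well. As usual, $M$ is the mass of the removed dust, $M=4\pi\rho R_S^3/3$, with $\rho\propto a^{-3}$ and $a=1$ today.

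It is convenient to introduce
\begin{equation}
x=\frac{R^3}{6M},\qquad y=\frac mM=G_k+x\Lambda_k,\qquad u=y'=\frac{2}{R^2}\frac{dm}{dR},
\label{xyu}
\end{equation}
where a prime denotes $d/dx$. On $\Sigma$ we have $x=1/(8\pi\rho)\propto a^3$. Equation (\ref{match}) and its time derivative give
\begin{equation}
H^2+\frac{\kappa}{a^2}=\frac{y}{3x},\qquad \frac{\ddot a}{a}=\frac{A}{6x},\qquad A\equiv3xu-y .
\label{fried}
\end{equation}
The mass enters only through the function $y(x)$. Therefore \emph{vacuoles of different masses fit into the same Universe precisely when they share the function $y(x)$.} Such a dependence on $M/R^3$ is familiar from modified gravity with a Birkhoff property \cite{LSS}.

The quantity $u$ has a geometrical meaning. The Einstein tensor of (\ref{vac}) has $\mathcal G^T{}_T=\mathcal G^R{}_R=-u$, and the Ricci scalar is $4u+3xu'$. Thus $u$ is the effective vacuum density of the vacuole and also its radial tension. It equals $\Lambda$ when the couplings are constant. Differentiating the first of Eqs.~(\ref{fried}) gives, on $\Sigma$,
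\begin{equation}
u=2\dot H+3H^2+\frac{\kappa}{a^2}.
\label{tension}
\end{equation}
Hence $u=-\mathcal G_{\mu\nu}n^\mu n^\nu$ on both sides of $\Sigma$, where $n^\mu$ is the unit normal. From now on we take $\kappa=0$, so that the deceleration parameter is $q=-A/(2y)$.

\section{IR fixed point and cosmic acceleration}

\subsection{The IR fixed point scaling}

We use the trajectory of \cite{ABMZ},
\begin{equation}
G(k)=\frac{g_*}{k^2}+h_1k^{\theta_1-2},\qquad \Lambda(k)=\lambda(k)\,k^2,\qquad \lambda(k)=\lambda_*+h_2k^{\theta_2},
\label{traj}
\end{equation}
with $g_*,\lambda_*\ge0$ and $h_1,h_2,\theta_1,\theta_2>0$. Its logarithmic slopes are
\begin{equation}
\eta=\frac{d\ln G}{d\ln k}=-2+\frac{\theta_1h_1k^{\theta_1}}{g_*+h_1k^{\theta_1}},\qquad
b=\frac{d\ln\Lambda}{d\ln k}=2+\theta_2\,\frac{\lambda-\lambda_*}{\lambda}.
\label{slopes}
\end{equation}
Both are nondecreasing in $k$, and $b>2$. The examples of \cite{ABMZ} neglect $g_*$ and $\lambda_*$ and take $\theta_1=2.001$ or $2.005$, so that $\eta>0$.

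\subsection{Scaling using the radial proper distance}

Both cutoffs of \cite{ABMZ} are fixed decreasing functions of the proper distance $D$, which obeys $dD/dR=F^{-1/2}$. One is $k=\xi/D$, and the other evaluates a given cluster density profile at $D$. In this subsection we assume $\eta\ge0$.

Consider two vacuoles in the same Universe. They give the same value of $3H^2=8\pi G(k)\rho+\Lambda(k)$, which is strictly increasing in $k$. So their boundaries have the same $k$, and hence the same $D$, at every time. From Eq.~(\ref{match}),
\begin{equation}
\frac{dD}{da}=\frac{r_\Sigma}{\sqrt{1-r_\Sigma^2\dot a^2}},
\end{equation}
and this is strictly increasing in $r_\Sigma$. The two radii must coincide. \emph{These cutoffs admit only one vacuole mass, whatever initial conditions are chosen for $D$.}

Next take $k=\xi/D$, and write $\Omega_G=8\pi G_k\rho/3H^2$ and $\Omega_\Lambda=1-\Omega_G$. On $\Sigma$ we have $d\ln k/d\ln a=-s$, with $s=R_S/(D\sqrt F)\ge R_S/D$. Differentiating $H^2$ gives
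\begin{equation}
q=\frac{\Omega_G}{2}-\Omega_\Lambda+\frac s2\,(\eta\,\Omega_G+b\,\Omega_\Lambda)\;\ge\;\frac{\Omega_G}{2}-\Omega_\Lambda\left(1-\frac{R_S}{D}\right).
\end{equation}
For $\Omega_G=0.3$, acceleration requires $D>1.27R_S$, and $q\le-0.5$ requires $D\ge14R_S$.

The field of a cluster is weak, with $1-F\sim10^{-5}$ at its \sch radius. Up to small corrections, then, $D=R+\ell$, where $\ell$ is an integration constant that would be negligible for a distance measured from the center. The acceleration is due to $\ell$, which must be comparable to $r_\Sigma$ or larger. The choice $D=2r_\Sigma$ today, made in \cite{ABMZ}, amounts to $\ell\simeq r_\Sigma$. This also explains the failure of $k=\xi/R$ reported in \cite{KZ,Mitra}.

\subsection{Scaling using the self-consistent vacuum density}

We look for a cutoff built from the local curvature. In the exterior the curvature is determined by $y/x$ and $u$, through Eqs.~(\ref{fried}) and (\ref{tension}). If the cutoff is continuous across $\Sigma$, it is the same function of these two quantities in the vacuole, because $\Sigma$ sweeps through all radii. We ask that it be constant in the Schwarzschild--de Sitter metric, so that it measures the vacuum and not the central mass. It can then depend only on $u$. If it contains no dimensionful constant, we are left with
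\begin{equation}
k^2=\xi^2u .
\label{cut}
\end{equation}
In the vacuole this is a cutoff of the type proposed in \cite{Platania}. In the exterior it is a particular case of the Granda--Oliveros scale \cite{GO}.

Regarding $G$ and $\Lambda$ as functions of $u$, Eqs.~(\ref{xyu}) become
\begin{equation}
y=G(y')+x\,\Lambda(y').
\label{dal}
\end{equation}
This is a d'Alembert equation, and \emph{the mass has dropped out of it}. Each solution defines a Universe in which any collection of disjoint comoving balls, of any sizes, can be replaced by vacuoles.

Differentiating Eq.~(\ref{dal}), we find
\begin{equation}
N\,u'=u\,(1-L),\qquad N\equiv G_u+x\Lambda_u=\frac{\eta G+b\,x\Lambda}{2u},\qquad L\equiv\frac{\Lambda}{u}=\xi^2\lambda(k),
\label{ode}
\end{equation}
where the subscript $u$ denotes a derivative. Conversely, a solution of (\ref{ode}) gives a solution $y=G+x\Lambda$ of (\ref{dal}).

We assume $L_*\equiv\xi^2\lambda_*<1$, which includes the small $\lambda_*$ of \cite{ABMZ}. There is then a unique scale $k_c$ at which $L=1$. We denote the corresponding value of $u$ by
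\begin{equation}
\Lambda_c=\frac{k_c^2}{\xi^2}=\frac1{\xi^2}\left(\frac{\xi^{-2}-\lambda_*}{h_2}\right)^{2/\theta_2},
\qquad\text{so that}\qquad
L=L_*+(1-L_*)\left(\frac{u}{\Lambda_c}\right)^{\theta_2/2}.
\label{Lc}
\end{equation}
A similar condition on $\lambda$ gives the de Sitter solutions of homogeneous models with $k\propto H$ \cite{BR2}. Here it will hold in the presence of matter.

We call a solution \emph{regular} if $u(x)$ is positive and continuously differentiable on $0\le x<\infty$. The Ricci scalar is then finite, and the cutoff tends to a finite value $k_0=\xi\sqrt{u_0}$ at the center. We discard solutions in which $k$ diverges there, because they leave the IR regime described by (\ref{traj}). The Newton constant measured close to any mass is $G_N=y(0)=G(k_0)$. Since all vacuoles share $y(x)$, the scale $k_0$ is a universal constant.

For $u_0\ne\Lambda_c$, Eq.~(\ref{ode}) is linear in the inverse function $x(u)$. The function
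\begin{equation}
I(u)=\left|\left(\frac{\Lambda_c}{u}\right)^{\theta_2/2}-1\right|^{\,2/[\theta_2(1-L_*)]}
\end{equation}
satisfies $I_u/I=-1/(u-\Lambda)$. Therefore $[(u-\Lambda)Ix]_u=I\,G_u$, and the solution is
\begin{equation}
x(u)=\frac{1}{(u-\Lambda)\,I(u)}\int_{u_0}^{u}I(v)\,G_u(v)\,dv .
\label{quad}
\end{equation}
Together with $a^3=8\pi\rho_0x$ and $3H^2=G/x+\Lambda$, this gives the expansion history in parametric form.

As in \cite{ABMZ}, we define DE by $3H^2=8\pi G_N(\rho+\rho_{DE})$. Since $y=G_N+\int_0^xu\,dx'$, we obtain
\begin{equation}
8\pi G_N\rho_{DE}=\bar u\equiv\frac1x\int_0^xu\,dx',\qquad w_{DE}=-\frac{u}{\bar u}.
\label{de}
\end{equation}
The DE density is thus the average of the vacuum density over a vacuole.

\subsection{The passage from deceleration to acceleration}

The Universe accelerates when $A=xu(3-L)-G$ is positive, and initially $A(0)=-G_N<0$. At a zero of $A$ we have $G=xu(3-L)$, so that $L<3$ and $2N=x[\eta(3-L)+bL]$. We insert this in $A'=2u+3xu'$, and use Eq.~(\ref{ode}) and $bL=2L+\theta_2(L-L_*)$. The result is that, at any zero of $A$ with $N\ne0$,
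\begin{equation}
A'=\frac{x\,u\,S}{N},\qquad S\equiv(1+\eta)(3-L)+\theta_2\,(L-L_*).
\label{cross}
\end{equation}

We also need the curve on which $N$ vanishes,
\begin{equation}
x_f(u)=-\frac{\eta\,G}{b\,\Lambda},\qquad N=\Lambda_u\,(x-x_f).
\end{equation}
Where $\eta<0$, the numerator $-\eta G$ decreases with $u$ and the denominator increases. So $x_f$ is positive there and $dx_f/du<0$. We now distinguish four cases.

\medskip
\noindent\emph{(a) $k_0=k_c$.} The constant $u=\Lambda_c$ solves Eq.~(\ref{ode}) for every trajectory. All vacuoles are exactly Schwarzschild--de Sitter, and
\begin{equation}
H^2=\frac{8\pi G_N}{3}\rho+\frac{\Lambda_c}{3},\qquad G_N=G(k_c).
\label{lcdm}
\end{equation}

If $\eta(k_c)\ne0$, no other regular solution has $k_0=k_c$. Indeed, the solutions of (\ref{ode}) are locally unique where $N\ne0$. A solution could therefore leave the line $u=\Lambda_c$ only at $x=x_f(\Lambda_c)>0$. At that point $u'=0$ by continuity, so $N>0$ immediately afterwards. But $1-L$ has the sign of $\Lambda_c-u$, so $|u-\Lambda_c|$ cannot grow while $N>0$.

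If $G$ is constant, then $N=x\Lambda_u$, and Eq.~(\ref{ode}) at $x=0$ forces $k_0=k_c$. As $N>0$ for all $x>0$, the solution (\ref{lcdm}) is the only regular one.

\medskip
\noindent\emph{(b) $k_0\ne k_c$, with $\eta>0$ on the closed interval between them.} Here $N>0$ throughout the interval, so $u$ moves monotonically towards $\Lambda_c$ without reaching it. The solution exists for all $x$. If $u$ stayed a finite distance from $\Lambda_c$, we would have $|u'|\ge C/(1+x)$ for some $C>0$, which is not integrable. Hence $u\to\Lambda_c$, $H^2\to\Lambda_c/3$ and $A/x\to2\Lambda_c$.

At every zero of $A$ we have $S>0$, so Eq.~(\ref{cross}) gives $A'>0$. There is therefore exactly one transition.

\medskip
\noindent\emph{(c) $k_0<k_c$ and $\eta(k_0)<0$.} Now $\eta<0$ for all $u\le u_0$, and $N<0$ at $x=0$. Consider the function (\ref{quad}) on $0<u\le u_0$, where $dx/du=N/(u-\Lambda)$. Suppose that $N$ vanishes there, and let $u_1$ be its largest zero. At $u_1$ we have $dx/du=0$, and so $d(x-x_f)/du>0$. This makes $N$ positive just above $u_1$, a contradiction. Thus $N<0$ throughout, and $x$ increases as $u$ decreases.

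Let $e=-\lim_{k\to0}\eta$, so that $e=2$ if $g_*>0$ and $e=2-\theta_1$ if $g_*=0$. Applying l'H\^opital's rule to the ratio of the integral in (\ref{quad}) to $IG$, we find for $u\to0$
\begin{equation}
\frac{xu}{G}\to\frac{e}{2+e(1-L_*)},\qquad \frac{xu}{y}\to\frac{e}{2+e},\qquad q\to\frac{1-e}{2+e}.
\label{late}
\end{equation}
In particular $x\to\infty$. The solution is regular and runs into the IR fixed point. For $g_*>0$ we get $q\to-1/4$, the value of the $a\propto t^{4/3}$ cosmology of \cite{BR}.

To count the transitions, note that
\begin{equation}
\frac{S}{3-L}=1+\eta+\theta_2\,\frac{L-L_*}{3-L}
\end{equation}
decreases strictly along the solution, with limit $1-e$. At a first zero of $A$ we must have $A'\ge0$. As $N<0$, Eq.~(\ref{cross}) then requires $S\le0$. If $e\le1$ this never happens, and the Universe always decelerates. If $e>1$, then $A$ is eventually positive by (\ref{late}). After its first zero we have $S<0$, so any later zero has $A'>0$. Hence $A$ changes sign exactly once.

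\medskip
\noindent\emph{(d) $k_0>k_c$ and $\eta(k_0)<0$.} The right side of Eq.~(\ref{ode}) is negative for $u>\Lambda_c$, so neither $N$ nor $u'$ can vanish there. Since $N<0$ initially, $N$ stays negative and $u$ increases. This implies $x<x_f(u)\le x_f(u_0)$. The solution cannot be continued to all $x$, and no regular solution exists.

\medskip
These cases cover every trajectory along which $G$ is monotonic. They prove the following result, valid for $\xi^2\lambda_*<1$ and for vacuoles of arbitrary masses.

\begin{itemize}
\item[(i)] \emph{For every trajectory (\ref{traj}), $\Lambda$CDM with the cosmological constant (\ref{Lc}) is an exact regular solution.}
\item[(ii)] \emph{If $g_*=0$ and $1\le\theta_1\le2$, it is the only regular solution that ever accelerates.}
\item[(iii)] \emph{If $g_*=0$ and $\theta_1>2$, there is a regular solution for every $k_0>0$. Each has exactly one passage from deceleration to acceleration, and tends to de Sitter space with cosmological constant $\Lambda_c$. The same holds for $g_*>0$, provided that $2g_*<(\theta_1-2)h_1k^{\theta_1}$ at $k=\min(k_0,k_c)$.}
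\item[(iv)] \emph{If $g_*>0$ and $\theta_1\le2$, or if $g_*=0$ and $\theta_1<1$, a regular solution exists if and only if $k_0\le k_c$. Each has exactly one passage from deceleration to acceleration, and obeys $8\pi G_N\rho_{DE}\le\Lambda_c$ at all times.}
\end{itemize}

The last inequality follows from Eq.~(\ref{de}), since $u\le u_0\le\Lambda_c$. In (ii) the accelerating solution is isolated, so no integration constant is left. In (iii), which contains the exponents used in \cite{ABMZ}, the late-time state is independent of the integration constant.

\section{Quantitative Results}

The numbers below are evaluations of closed formulas; no fit to data is performed. We use $\Omega_{m0}=0.3$ and $H_0=68$ km/s/Mpc, which correspond to $G_N\Lambda_{\rm obs}\simeq3\times10^{-122}\simeq\exp(-279.8)$.

We first consider the amount of DE. Writing $h_2=\tilde\gamma\,G_N^{\theta_2/2}$ with dimensionless $\tilde\gamma$, as in \cite{KZ,ABMZ}, Eq.~(\ref{Lc}) reads
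\begin{equation}
G_N\Lambda_c=\frac{1}{\xi^2}\left(\frac{\xi^{-2}-\lambda_*}{\tilde\gamma}\right)^{2/\theta_2}.
\label{amount}
\end{equation}
A small critical exponent turns an order-one ratio into an exponentially small number. Generating the hierarchy from a small exponent is the idea of \cite{KZ}, but Eq.~(\ref{amount}) needs no astrophysical length. Table \ref{tab} lists some examples. For $g_*=0$ and $|\theta_1-2|\le0.005$, the dimensionless amplitude $h_1G_N^{-\theta_1/2}=(k_0^2G_N)^{1-\theta_1/2}$ is also of order one, between about $0.5$ and $2$.

\begin{table}[ht]
\begin{tabular}{||c c c c||}
\hline
$\quad\xi\quad$ & $\quad\lambda_*\quad$ & $\quad\theta_2\quad$ & $\quad\tilde\gamma\quad$\\
\hline\hline
1 & 0 & 0.01 & 4.05\\
1 & 1/2 & 0.01 & 2.03\\
3 & 0 & 0.02 & 1.78\\
9 & 0 & 0.05 & 12.1\\
\hline
\end{tabular}
\caption{Parameters for which $\Lambda_c\simeq\Lambda_{\rm obs}$, from Eq.~(\ref{amount}). They are independent of $\theta_1$ and of the masses of the vacuoles.}
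\label{tab}
\end{table}

The solution (\ref{lcdm}) has $w_{DE}=-1$ and $\dot G=0$, and its transition redshift is $z_{tr}=0.67$. We now bound the deviations from it for all solutions of case (b). Define
\begin{equation}
L_0=\xi^2\lambda(k_0),\qquad \delta=\left|1-\frac1{L_0}\right| .
\end{equation}
Since $\eta>0$, $b>2$ and $L$ lies between $L_0$ and $1$, Eq.~(\ref{ode}) gives
\begin{equation}
\left|\frac{d\ln u}{d\ln x}\right|=\frac{2xu\,|1-L|}{\eta G+b\,xuL}\le\delta .
\label{slow}
\end{equation}
Let $x'<x$. If $L_0>1$, then $u(x)\le u(x')\le u(x)(x/x')^\delta$, and averaging over $x'$ gives $u\le\bar u\le u/(1-\delta)$. If $L_0<1$, then $u(x)(x'/x)^\delta\le u(x')\le u(x)$, which gives $u/(1+\delta)\le\bar u\le u$. In both cases, by Eq.~(\ref{de}),
\begin{equation}
w_{DE}\ \text{ lies between }\ -1\ \text{ and }\ -1/L_0\ \text{ at all times.}
\label{wbound}
\end{equation}

For the Hubble rate, set $\tau=(1+z)^3\ge1$. By (\ref{wbound}), the ratio $\rho_{DE}(z)/\rho_{DE}(0)$ lies between $1$ and $\tau^{\pm\delta}$, with the upper sign for $L_0>1$. Let $H_\Lambda$ be the $\Lambda$CDM rate with the same $H_0$ and $\Omega_{m0}$. Then
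\begin{equation}
\left|\frac{H^2}{H_\Lambda^2}-1\right|\le\frac{(1-\Omega_{m0})(\tau^\delta-1)}{\Omega_{m0}\tau+1-\Omega_{m0}} .
\end{equation}
Write $\sqrt\tau=1+p$. For $\delta\le1/2$, convexity in $\delta$ gives $\tau^\delta-1\le2\delta p$. The denominator equals $1+2\Omega_{m0}p+\Omega_{m0}p^2$, which is at least $2(\Omega_{m0}+\sqrt{\Omega_{m0}})\,p$. Hence
\begin{equation}
\left|\frac{H^2}{H_\Lambda^2}-1\right|\le\left(\Omega_{m0}^{-1/2}-1\right)\delta\simeq0.83\,\delta\qquad\text{for all }z\ge0 .
\end{equation}

The transition occurs when $\rho=-(1+3w_{DE})\rho_{DE}$. Set $\nu=(1-\Omega_{m0})/\Omega_{m0}$, and suppose that $(2-3\delta)\nu>1$, so that the transition lies in the past. The same estimates give
\begin{align}
(2-3\delta)\,\nu&\le(1+z_{tr})^3\le(2\nu)^{1/(1-\delta)} &&(L_0>1),\\
(2\nu)^{1/(1+\delta)}&\le(1+z_{tr})^3\le(2+3\delta)\,\nu &&(L_0<1).
\end{align}

\emph{For $\delta\le0.05$, the Hubble rate is within $2.1\%$ of $\Lambda$CDM at every redshift, $|1+w_{DE}|\le0.05$, and $0.62<z_{tr}<0.72$.} This is a five percent condition on the order-one number $L_0$. For the first row of Table \ref{tab}, it allows $u_0/\Lambda_c$ to range from $6\times10^{-5}$ to $2.8\times10^4$. Since $\bar u$ lies between $u_0$ and $\Lambda_c$, normalizing such a solution to the present DE density changes $\tilde\gamma$ by a factor between $1$ and $(L_0-L_*)/(1-L_*)$.

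We finally turn to local constraints. Each vacuole is static, so $G$ does not change with time at a fixed distance from its center. The Newtonian radial acceleration is
\begin{equation}
-\frac12\frac{dF}{dR}=-\frac{G_NM}{R^2}+\frac{3u-\bar u}{6}\,R .
\end{equation}
The correction is at most $\max(u_0,\Lambda_c)R/2$ in magnitude, comparable to the force of an ordinary cosmological constant of that size.

The quantity compared with observations in \cite{ABMZ} is the variation of $G$ on $\Sigma$. From $\dot x=3Hx$ and Eq.~(\ref{slow}),
\begin{equation}
\left|\frac{\dot G}{G}\right|=\frac32\,\eta H\left|\frac{d\ln u}{d\ln x}\right|\le\frac32\,(\theta_1-2)\,\delta\,H .
\end{equation}
For $\delta\le0.05$, the present value is below $6\times10^{-15}\,{\rm yr}^{-1}$ if $\theta_1=2.001$, and below $3\times10^{-14}\,{\rm yr}^{-1}$ if $\theta_1=2.005$. Both are smaller than the uncertainty of the lunar laser ranging result $(7.1\pm7.6)\times10^{-14}\,{\rm yr}^{-1}$ \cite{LLR}, and both satisfy the MESSENGER bound $4\times10^{-14}\,{\rm yr}^{-1}$ \cite{Genova}.

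\section{Conclusions}

We have solved the swiss-cheese cosmology with running $G$ and $\Lambda$ for a cutoff set by the vacuum density of the improved metric. The construction admits any spectrum of masses and needs no length of cluster size. It contains $\Lambda$CDM exactly, with a cosmological constant determined by the RG trajectory. For $g_*=0$ this is the only accelerating regular solution when $1\le\theta_1\le2$, and all regular solutions share its de Sitter limit when $\theta_1>2$. For $g_*>0$ and $\theta_1\le2$, regularity alone bounds the DE density by the exponentially small value (\ref{amount}).

The analysis has limits. As in \cite{ABMZ}, the trajectory is a hypothesis and the improvement is applied to the metric. Only dust is included, and the cutoff would have to be reconsidered in the radiation era. Equation (\ref{amount}) accommodates the observed DE with moderate parameters, but it depends steeply on them and does not predict its value. It also makes no use of structure formation, so it does not address the coincidence problem. Since $g_*<G_Nk_0^2$, the fixed point value $g_*$ must vanish or be very small, as is also assumed in \cite{ABMZ}. When $G$ has a minimum between $k_0$ and $k_c$, the solutions are given by (\ref{quad}), but we have not classified them.

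The solutions of case (c) with $g_*>0$ start from $w_{DE}=-1$ and end at $w_{DE}=-1/2$. Late-time data have been found to favor swiss-cheese models in which $w_{DE}$ rises from $-1$ \cite{UVIR}, so a likelihood analysis based on Eq.~(\ref{quad}) would be a natural next step.

\begin{thebibliography}{99}
\bibitem{Planck} N.~Aghanim et al. (Planck), Astron. Astrophys. {\bf 641}, A6 (2020).
\bibitem{BR} A.~Bonanno and M.~Reuter, Phys. Lett. B {\bf 527}, 9 (2002), astro-ph/0106468.
\bibitem{Reuter} M.~Reuter, Phys. Rev. D {\bf 57}, 971 (1998).
\bibitem{KZ} G.~Kofinas and V.~Zarikas, Phys. Rev. D {\bf 97}, 123542 (2018), arXiv:1706.08779.
\bibitem{ES} A.~Einstein and E.~G.~Straus, Rev. Mod. Phys. {\bf 17}, 120 (1945).
\bibitem{data1} F.~K.~Anagnostopoulos, S.~Basilakos, G.~Kofinas and V.~Zarikas, arXiv:1806.10580.
\bibitem{data2} F.~K.~Anagnostopoulos, G.~Kofinas and V.~Zarikas, arXiv:2102.07578.
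\bibitem{Mitra} A.~Mitra, V.~Zarikas, A.~Bonanno, M.~Good and E.~G\"udekli, arXiv:2107.08519.
\bibitem{ABMZ} F.~K.~Anagnostopoulos, A.~Bonanno, A.~Mitra and V.~Zarikas, arXiv:2201.02251.
\bibitem{UVIR} M.~Abilmazhinova, D.~Kulubayeva, H.~Chakrabarty and D.~Malafarina, arXiv:2602.08487.
\bibitem{Platania} A.~Platania, Eur. Phys. J. C {\bf 79}, 470 (2019), arXiv:1903.10411.
\bibitem{KS} B.~Koch and F.~Saueressig, Class. Quant. Grav. {\bf 31}, 015006 (2014), arXiv:1306.1546.
\bibitem{LSS} A.~Lue, R.~Scoccimarro and G.~D.~Starkman, Phys. Rev. D {\bf 69}, 044005 (2004).
\bibitem{GO} L.~N.~Granda and A.~Oliveros, Phys. Lett. B {\bf 669}, 275 (2008).
\bibitem{BR2} A.~Bonanno and M.~Reuter, JCAP {\bf 08}, 024 (2007), arXiv:0706.0174.
\bibitem{LLR} F.~Hofmann and J.~M\"uller, Class. Quant. Grav. {\bf 35}, 035015 (2018).
\bibitem{Genova} A.~Genova et al., Nature Commun. {\bf 9}, 289 (2018).
\end{thebibliography}

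\end{document}
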